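# Single parameter scaling in the Lloyd model with an arbitrary background. Exact variance, sharp criterion and finite-length distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate exactly the variance of the Lyapunov exponent for a chain of any length in which Cauchy disorder of any strength is added to an arbitrary background potential. For long chains, the ratio of variance to mean lies between two explicit functions of one parameter, built from the density of states and the localization length. Both bounds are optimal, and they give a necessary and sufficient criterion for single parameter scaling. Bounds of the same kind hold for the sum of the Lyapunov exponents of a wire with any number of channels. For an ergodic background and weak disorder, scaling holds at almost every energy in the essential support of the absolutely continuous spectrum and fails at almost every other energy. We also determine the joint distribution of the wave function and its number of nodes. At the band edge we obtain its transform in closed form, valid for all lengths.

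## I. Introduction

Single parameter scaling (SPS) is the statement that one number controls the statistics of the conductance $g$ of a disordered sample [1]. For a chain of $N$ sites, the natural variable is the finite-size Lyapunov exponent (LE), $\tilde\gamma\simeq-(\ln g)/2N$. It is asymptotically Gaussian, with mean $\gamma=1/l_{loc}$ and variance $\sigma^2$, so SPS amounts to a fixed relation between these two numbers. The random phase hypothesis gives $\sigma^2=\gamma/N$ [2]. This relation has been proved to lowest order in the disorder, away from anomalous energies [3].

Deych, Lisyansky and Altshuler [4] went beyond perturbation theory for Cauchy site energies, that is, for the Lloyd model [5]. They calculated the variance for a long homogeneous chain and found

$$\sigma^2=2\gamma/N \tag{1}$$

when $l_{loc}\gg l_s=1/\sin\varphi$, where $\varphi/\pi$ is the integrated density of states. Their calculation uses the stationary distribution of $\psi_{n+1}/\psi_n$ for statistically identical sites. For several bands with overlapping tails, they left the definition of $l_s$ as a conjecture. Following Ref. [4], we use the term SPS for relation (1).

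Later exact work also concerns homogeneous systems of infinite length. Titov and Schomerus [6] calculated the third cumulant and found anomalies in the higher cumulants at rational wave numbers. Texier expressed the variance for general Lévy noise as a single integral and showed that the criterion of Ref. [4] fails in the Frisch–Lloyd model [7]. He also traced the factor 2 in Eq. (1) to the tail exponent of the disorder [8]. The most complete result is due to Comtet, Texier and Tourigny [9]. For continuous Cauchy noise, they derived a secular equation for the growth rate of $\langle|\psi|^q\rangle$.

For strips, Binder, Goldstein and Voda [10] bounded the fluctuations of the logarithm of the determinant, without sharp constants. Mean exponents of multichannel wires with Gaussian noise were recently found exactly [11].

Our purpose is to remove the restrictions to identical sites, infinite length and a single channel. There are three results.

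First, Eq. (15) gives the variance for every Lloyd chain at every length.

Second, let $\Gamma$ be the width of the disorder and $\rho$ the mean density of states per unit length. Put $\eta=\pi\rho\Gamma/\gamma$ and $\kappa=\sqrt{\eta/(1-\eta)}$. For every background, energy and disorder strength, a long chain satisfies

$$\frac{\kappa^2}{1+\kappa^2}\le\frac{N\sigma^2}{2\gamma}\le\kappa\arctan\frac1\kappa . \tag{2}$$

Neither bound can be improved, and SPS holds if and only if $\kappa\to\infty$. For the sum of the LEs of a wire, the upper bound is unchanged and the lower bound acquires the optimal factor $\ln2$.

Third, Eqs. (25) and (26) determine the whole distribution for an arbitrary chain. At the band edge they have the closed solution (28), whose pole condition is the secular equation of Ref. [9].

Section II defines the model. The variance is calculated in Sec. III, and the criterion is derived and applied in Sec. IV. Section V treats the distribution, and Sec. VI concludes.

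## II. The model

Consider $N$ slices of $W$ sites each, with

$$\psi_{n+1}+\psi_{n-1}=U_n\psi_n,\qquad U_n=A_n+\hat\Gamma_n\hat\xi_n . \tag{3}$$

A chain has $W=1$. The real symmetric matrices $A_n$ contain the background potential, the transverse hopping and the term $-E$. The matrices $\hat\Gamma_n$ and $\hat\xi_n$ are diagonal, with entries $\Gamma_j>0$ and $\xi_j$, where $j=1,\dots,NW$ numbers the sites slice by slice. The $\xi_j$ are independent, with density $1/[\pi(1+\xi^2)]$. Averages are taken over the $\xi_j$ at fixed background.

Let $H$ be the block tridiagonal matrix with diagonal blocks $U_n$ and off-diagonal blocks $-1$. The matrix solution with $\psi_0=0$ and $\psi_1=1$ satisfies $\det\psi_{N+1}=\det H$. We study

$$\tilde\gamma=N^{-1}\ln|\det H|,\qquad \sigma^2=\operatorname{Var}\tilde\gamma .$$

For a chain this is the finite-size LE. For a wire it represents the sum of the $W$ nonnegative LEs [12].

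Cauchy averages are Poisson integrals. If a function is bounded and harmonic in each $\xi_j$ in the upper half-plane, its average is its value at $\xi_j=i$. If it is bounded and subharmonic, its average is at least that value. We therefore introduce the nonrandom matrix $h$, obtained from $H$ by replacing $U_n$ with $u_n=A_n+i\hat\Gamma_n$.

The diagonal blocks of $h^{-1}$ are $(u_n+l_n+r_n)^{-1}$, where

$$l_{n+1}=-(u_n+l_n)^{-1},\qquad r_{n-1}=-(u_n+r_n)^{-1},\qquad l_1=r_N=0 . \tag{4}$$

Define $y_j>0$ and real $c_j$ by

$$w_j=1/(h^{-1})_{jj}=y_j(c_j+i).$$

For a matrix $B\ge0$, write $[B]_j=\min\{v^\dagger Bv: v_j=1\}$. This equals $1/(B^{-1})_{jj}$ when $B>0$. For a site $j$ in slice $n$, put

$$\alpha_j=[\operatorname{Im}l_n+\hat\Gamma_n^{<j}]_j,\qquad \beta_j=[\operatorname{Im}r_n+\hat\Gamma_n^{>j}]_j ,$$

where the superscript indicates which diagonal entries are kept. In a chain, $\alpha_n=\operatorname{Im}l_n$ and $\beta_n=\operatorname{Im}r_n$.

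Suppose that $\operatorname{Im}X\ge0$ and $w=1/(X^{-1})_{jj}$. The vector $v=wX^{-1}e_j$ has $v_j=1$ and $v^\dagger Xv=w$. Therefore

$$\operatorname{Im}w\ge[\operatorname{Im}X]_j,\qquad\text{and in particular}\qquad y_j\ge\alpha_j+\Gamma_j+\beta_j . \tag{5}$$

Both relations are equalities for $W=1$.

When $N\to\infty$, we assume that $A_n$, $\Gamma_j$ and $1/\Gamma_j$ are bounded, and that the limits

$$\gamma=\lim\frac{\ln|\det h|}N,\qquad \eta=\frac1\gamma\lim\frac1N\sum_j\Gamma_j\,|\operatorname{Im}(h^{-1})_{jj}| \tag{6}$$

exist. They do for periodic and quasiperiodic backgrounds, and almost surely for ergodic ones. The mean local density of states is $|\operatorname{Im}(h^{-1})_{jj}|/\pi$ [5]. For equal widths this gives

$$\eta=\frac{\pi\rho\,\Gamma}{\gamma}=\frac{\partial\ln\gamma}{\partial\ln\Gamma}. \tag{7}$$

## III. Variance of the Lyapunov exponent

### A. Contribution of one site

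Let $w=y(c+i)$ and $0\le s\le y$. A standard Cauchy variable can be written as $\xi=i(1+e^{i\theta})/(1-e^{i\theta})$, with $\theta$ uniform. With $a=1-2is/w$, which satisfies $|a|\le1$, we have

$$\ln\Big[1+\frac{s(\xi-i)}w\Big]=\ln\frac{1-ae^{i\theta}}{1-e^{i\theta}}=\sum_{k\ge1}\frac{1-a^k}{k}e^{ik\theta}. \tag{8}$$

This variable has mean zero, and its moments are bounded uniformly in $a$. Its real and imaginary parts have the same variance,

$$V(w,s)=\frac12\sum_{k\ge1}\frac{|1-a^k|^2}{k^2}=\frac{\pi^2}{12}+\frac12\mathrm{Li}_2(|a|^2)-\operatorname{Re}\mathrm{Li}_2(a). \tag{9}$$

The series shows that $V$ is bounded, continuous and subharmonic in $w$ on the half-plane $\operatorname{Im}w\ge s$.

Differentiation gives

$$\partial_sV=\operatorname{Re}\Big[\frac{\partial_sa}{a}\ln\frac{1-a}{1-|a|^2}\Big].$$

Put $p=y/[2(y-s)]$ and $\lambda=p(1+ic)$. The argument of the logarithm is $\lambda$, and $\partial_sa/a=2p/[y(\lambda-1)]$. Hence

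$$\partial_sV=\frac2y f(p,c),\qquad f(p,c)=\operatorname{Re}\frac{p\ln\lambda}{\lambda-1}=\operatorname{Re}\int_0^1\frac{p\,dt}{1-t+t\lambda}. \tag{10}$$

We will also need

$$\partial_pf=\operatorname{Re}\frac{\lambda-1-\ln\lambda}{(\lambda-1)^2}=\int_0^1\frac{t\,dt}{Q+c^2p^2t^2/Q},\qquad Q=1+t(p-1). \tag{11}$$

Both $Q$ and $p^2/Q$ increase with $p$. Thus $f$ is increasing and concave in $p$.

### B. General expression

We use the standard martingale decomposition, switching on the disorder one site at a time. Let $H^{(j)}$ be the matrix in which $\xi_1,\dots,\xi_j$ are random and all later $\xi$'s equal $i$. Its determinant is a nonzero polynomial in the random variables, so it is almost surely nonzero. We have

$$\frac{\det H^{(j)}}{\det H^{(j-1)}}=1+\frac{\Gamma_j(\xi_j-i)}{\tilde w_j},\qquad \frac1{\tilde w_j}=\big[(H^{(j-1)})^{-1}\big]_{jj}.$$

The quantity $\tilde w_j$ depends only on $\xi_1,\dots,\xi_{j-1}$. It is holomorphic when these lie in the upper half-plane, and it equals $w_j$ when they all equal $i$. Applying Eq. (5) to the Schur complement on the slice containing $j$ gives

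$$\operatorname{Im}\tilde w_j\ge\Gamma_j+\beta_j . \tag{12}$$

By Eq. (8), the logarithms of successive ratios are martingale differences. Consequently

$$\langle\ln|\det H|\rangle=\ln|\det h|,\qquad N^2\sigma^2=\sum_j\langle V(\tilde w_j,\Gamma_j)\rangle .$$

We bound the remaining average by the argument of Littlewood's subordination principle. Let $V^*(w)$ be the bounded harmonic function on the half-plane (12) that agrees with $V(w,\Gamma_j)$ on its boundary. Then $V\le V^*$, and $V^*(\tilde w_j)$ is harmonic in each $\xi$. Hence

$$V(w_j,\Gamma_j)\le\langle V(\tilde w_j,\Gamma_j)\rangle\le V^*(w_j). \tag{13}$$

In a chain, $\tilde w_j$ lies on the boundary of (12) for all real $\xi$'s. *For $W=1$, the second inequality is therefore an equality.*

To evaluate $V^*(w_j)$, put $s_0=y_j-\Gamma_j-\beta_j$ and consider

$$\ln|w_j+s_0(\xi'-i)+\Gamma_j(\xi-i)|,$$

with independent Cauchy variables $\xi$ and $\xi'$. Since Cauchy widths add, its variance is $V(w_j,s_0+\Gamma_j)$. Its conditional mean given $\xi'$ has variance $V(w_j,s_0)$. Its mean conditional variance is the Poisson integral that defines $V^*(w_j)$. Thus

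$$V^*(w_j)=V(w_j,s_0+\Gamma_j)-V(w_j,s_0).$$

Insert Eq. (10), repeat the argument with the sites in reverse order, and average the two results. This gives

$$N^2\sigma^2\le\sum_j\int_0^{\Gamma_j}\frac{2\,ds}{y_j}\,\frac{f(p,c_j)+f(p',c_j)}2, \tag{14}$$

$$p=\frac{y_j}{2(\beta_j+\Gamma_j-s)},\qquad p'=\frac{y_j}{2(\alpha_j+s)},$$

with equality for $W=1$.

For a chain, substitute $b=2(\alpha_n+s)/y_n-1$. Then $p=1/(1-b)$, $p'=1/(1+b)$, and

$$f(p,c)=\operatorname{Re}\frac{\ln(1+ic)-\ln(1-b)}{b+ic}.$$

Equation (14) involves the part of this function that is even in $b$. We obtain the variance of an arbitrary Lloyd chain:

$$\boxed{\ \sigma^2=\frac1{N^2}\sum_{n=1}^N\int_{b_n^-}^{b_n^+}F(b,c_n)\,db,\qquad b_n^\pm=\frac{\operatorname{Im}(l_n-r_n)\pm\Gamma_n}{y_n},\ } \tag{15}$$

where

$$F(b,c)=\frac{b\operatorname{artanh}b+c\arctan c}{b^2+c^2}=\int_0^1\frac{dt}{(1-b^2t^2)(1+c^2t^2)} . \tag{16}$$

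Equation (15) has no finite-size remainder. Its only inputs are the continued fractions (4).

For a homogeneous chain, write $u=2\cosh(\gamma+i\varphi)$. Far from the ends, $l=r=-e^{-\gamma-i\varphi}$ and $w=2\sinh(\gamma+i\varphi)$. Then

$$N\sigma^2\to2\int_0^{\tanh\gamma}F(b,c)\,db,\qquad c=\tanh\gamma\cot\varphi,\qquad \eta=\frac{\tanh\gamma}{\gamma(1+c^2)} . \tag{17}$$

For $\gamma\ll1$ the variance becomes $N\sigma^2\simeq2\gamma\,c^{-1}\arctan c$. This gives Eq. (1) for $l_{loc}\gg l_s$, and $N\sigma^2\simeq(\pi-2l_{loc}/l_s)/l_s$ for $l_{loc}\ll l_s$. These are the two limits found in Ref. [4].

### C. Relation to the conductance

Attaching ideal leads to a chain adds numbers with positive imaginary parts to $U_1$ and $U_N$. If $H'$ is the resulting matrix, $g$ is a constant times $|\det H'|^{-2}$ [13].

The decomposition above applies to $H'$ as well. The martingale increments of $\ln(\det H'/\det H)$ contain only positive powers of $e^{i\theta_j}$, so its real and imaginary parts have equal variances. Each lead multiplies the determinant by a ratio of two numbers from the closed upper half-plane. The imaginary part is therefore bounded by $2\pi$.

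It follows that the standard deviations of $-\frac12\ln g$ and $N\tilde\gamma$ differ by at most $2\pi$. The large-$N$ results below thus also describe the variance of $\ln g$ in a chain.

## IV. A necessary and sufficient criterion for single parameter scaling

Let $\tau$ be any limit point of $N\sigma^2/2\gamma$ as $N\to\infty$. SPS means $\tau\to1$. We will write $\gamma$ and $\eta$ as integrals of the same form as Eq. (14) and then compare the integrands.

### A. Two sum rules

Let $\int d\mu$ denote $\sum_j\int_0^{\Gamma_j}2\,ds/y_j$, with the first and last slices omitted. These slices contribute $O(1)$ to Eq. (14), because $V$ is bounded. Put

$$m=\frac{p+p'}2,\qquad T=\frac1{m(1+c^2)} .$$

Equation (5) gives $1/p+1/p'\le2$. Hence $m\ge1$ and $0<T\le1$.

From Eq. (4),

$$\operatorname{Im}l_{n+1}=(u_n+l_n)^{-1}(\hat\Gamma_n+\operatorname{Im}l_n)\,[(u_n+l_n)^{-1}]^\dagger .$$

In particular, $\operatorname{Im}l_n$ and its inverse are bounded for $n\ge2$. Take determinants and use $\det h=\prod_n\det(u_n+l_n)$. Summation over the slices gives

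$$2\ln|\det h|+O(1)=\sum_{n=2}^{N-1}\ln\frac{\det(\hat\Gamma_n+\operatorname{Im}l_n)}{\det\operatorname{Im}l_n}=\sum_j\ln\Big(1+\frac{\Gamma_j}{\alpha_j}\Big)=\int p'\,d\mu .$$

The middle equality follows by adding the entries of $\hat\Gamma_n$ one at a time. This is a finite-length form of an identity from Kotani theory [14]. It also shows that $\gamma>0$.

The same calculation with $r_n$ gives the same value for $\int p\,d\mu$. Together with $|\operatorname{Im}(h^{-1})_{jj}|=1/[y_j(1+c_j^2)]$, this yields

$$\frac1N\int m\,d\mu\to2\gamma,\qquad \frac1N\int T\,m\,d\mu\to2\gamma\eta . \tag{18}$$

Thus $\eta$ is the mean of $T$ with weight $m\,d\mu$, and $0<\eta\le1$.

In a chain, $T=4(\alpha_n+s)(\beta_n+\Gamma_n-s)/|w_n|^2$. This is the transmission coefficient between the left and right halves of the absorbing system $h$.

### B. Bounds on the variance

For a chain, Eq. (16) gives $F\ge1/(1+c^2)=mT$. By Eqs. (15) and (18), $\tau\ge\eta$.

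For a wire we use the first inequality in (13). Since $p\ge\frac12$ in Eq. (10), we have $V(w_j,\Gamma_j)\ge2\Gamma_jf(\frac12,c_j)/y_j$. Moreover,

$$f(\tfrac12,c)=\int_0^1\frac{dt}{2-t+c^2t^2/(2-t)}\ge\frac{\ln2}{1+c^2},$$

because $t\le2-t$. Hence $\tau\ge\eta\ln2$ for every $W$.

For the upper bound, introduce

$$\Theta(T)=\int_0^1\frac{T\,dt}{t^2+T(1-t^2)} .$$

The integrand is concave in $T$, so $\Theta$ is concave. Also, $\Theta(\eta)=\kappa\arctan(1/\kappa)$. We claim that

$$\frac{f(p,c)+f(p',c)}2\le f(m,c)\le m\,\Theta(T). \tag{19}$$

The first inequality is the concavity of $f$. For the second, fix $c$ and put $X=m(1+c^2)-1$, so that $m\Theta=m\int_0^1dt/(1+Xt^2)$. At $m=1$, both sides equal $c^{-1}\arctan c$. It is therefore enough to compare their derivatives for $m\ge1$.

In Eq. (11) we have $1+(m-1)t^2\le Q\le m$. This gives

$$\partial_mf\le\int_0^1\frac{t\,dt}{1+Xt^2}\le\int_0^1\frac{(1+t^2)\,dt}{2(1+Xt^2)}=\int_0^1\frac{(1-t^2)\,dt}{(1+Xt^2)^2}=\partial_m(m\Theta).$$

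The last two integrands differ by the $t$-derivative of $t(1-t^2)/[2(1+Xt^2)]$, which vanishes at both endpoints. This proves Eq. (19).

Now insert Eq. (19) in Eq. (14) and apply Jensen's inequality with weight $m\,d\mu$. The result is $\tau\le\Theta(\eta)$. In summary, with $\kappa=\sqrt{\eta/(1-\eta)}$,

$$\boxed{\ \begin{aligned}\frac{\kappa^2}{1+\kappa^2}&\le\tau\le\kappa\arctan\frac1\kappa&&(W=1),\\[2pt] \frac{\kappa^2\ln2}{1+\kappa^2}&\le\tau\le\kappa\arctan\frac1\kappa&&(\text{any }W).\end{aligned}\ } \tag{20}$$

The variance never exceeds its SPS value. For any family of chains,

$$\tau\to1\quad\Longleftrightarrow\quad\kappa\to\infty . \tag{21}$$

For equal widths, the condition reads $\pi\rho\,\Gamma\,l_{loc}\to1$. For any number of channels, $\tau\to0$ if and only if $\kappa\to0$.

The criterion (21) needs no separate assumption that $l_{loc}$ is large. In a chain, $\ell_n=\operatorname{artanh}b_n^+-\operatorname{artanh}b_n^-$ has spatial mean $2\gamma$, and $b_n^+-b_n^-\le2\tanh(\ell_n/2)$. Equation (18) and the concavity of $\tanh$ then give $\eta\le(\tanh\gamma)/\gamma$. Thus $\kappa\to\infty$ forces $\gamma\to0$.

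### C. Optimality of the bounds

Let $\gamma,\varphi\to0$ at fixed ratio in Eq. (17). Then $\kappa\to\varphi/\gamma=l_{loc}/l_s$ and $\tau\to\kappa\arctan(1/\kappa)$. At a simple band edge, our parameter therefore coincides with that of Ref. [4]. The crossover function of that edge is the upper envelope for all Lloyd models.

Next, alternate long stretches of two homogeneous chains. Within each stretch, $l_n$ and $r_n$ relax exponentially to their fixed points. By Eqs. (15) and (18), the quantities $\gamma$, $\gamma\eta$ and $\gamma\tau$ become length-weighted averages over the stretches.

We can thus approach any convex combination of two points on the curve $\tau=\Theta(\eta)$. This concave curve joins $(0,0)$ to $(1,1)$. The closure of the set of pairs $(\eta,\tau)$ realized by chains is therefore exactly the region (2).

The constant $\ln2$ is optimal among constants independent of $W$. To see this, take equal widths and $A_n=2\cos\mathsf k$. Choose the symmetric matrix $\mathsf k$ to have eigenvalues $k_a\in[\pi/3,2\pi/3]$ with distinct sums $k_a+k_b$ for $a\le b$, and eigenvectors with components $O(W^{-1/2})$.

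As $\Gamma\to0$, the bulk values of $l_n$ and $r_n$ tend to $-e^{-i\mathsf k}$. Then $c_j\to0$, $\gamma\simeq\Gamma\operatorname{tr}(2\sin\mathsf k)^{-1}$, and $\eta\to1$. With $P=(\sin\mathsf k)^{1/2}$, define the symmetric unitary matrix

$$S_n=2iP(\psi_{n+1}\psi_n^{-1}-e^{-i\mathsf k})^{-1}P-1 .$$

Let $v$ be the unit vector along $P^{-1}e_j$. Up to terms that vanish in probability as $\Gamma\to0$,

$$S_{n+1}=e^{-i\mathsf k}S_ne^{-i\mathsf k},\qquad iy_j/\tilde w_j=1+v^TS_nv .$$

Every limit of the distribution of $S_n$, averaged over $n$, is therefore invariant under the first of these maps. In the eigenbasis of $\mathsf k$, the nonresonance condition gives

$$\langle v^TSv\rangle=0,\qquad\langle|v^TSv|^2\rangle\le2\sum_{a,b}v_a^2v_b^2\langle|S_{ab}|^2\rangle=O(1/W).$$

Write $\tilde w_j=\tilde y(\tilde c+i)$. By Eq. (10), $V(\tilde w_j,\Gamma)/\Gamma$ tends uniformly to $2f(\frac12,\tilde c)/\tilde y$. As a function of $v^TSv$, this limit is bounded and continuous. It is smooth near zero, where it equals $(2\ln2)/y_j$. Summation over a slice gives

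$$\tau=\ln2+O(1/W)\qquad(\Gamma\to0). \tag{22}$$

For these wires the coefficient 2 in Eq. (1) tends to $2\ln2$ as $W\to\infty$.

### D. Quasiperiodic and multiband systems

Consider a chain with equal widths and a bounded ergodic background. Let $\gamma_0(E)$ and $\nu_0(E)$ be the LE and the integrated density of states of the background alone. We use three known facts.

- The function $\nu_0$ is continuous, and the Thouless formula gives $\gamma=\int\ln|E+i\Gamma-E'|\,d\nu_0(E')$, including at $\Gamma=0$ [12].
- The set $\{\gamma_0=0\}$ is an essential support of the absolutely continuous spectrum [14].
- Almost everywhere on this set, $\nu_0'(E)>0$ [15].

The derivative $\partial_\Gamma\gamma=\pi\rho$ is a Poisson integral of $d\nu_0$, so it tends to $\pi\nu_0'(E)<\infty$ almost everywhere. At almost every energy with $\gamma_0=0$, we then have $\gamma\simeq\pi\nu_0'\Gamma$, and $\eta\to1$. Where $\gamma_0>0$, the continuity of $\nu_0$ gives $\Gamma\rho\to0$, and $\eta\to0$. By Eq. (20), for almost every $E$,

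$$\lim_{\Gamma\to0}\tau=\begin{cases}1,&\gamma_0(E)=0,\\0,&\gamma_0(E)>0.\end{cases} \tag{23}$$

This includes Cantor spectra, where there are no bands from which to construct $l_s$.

We can also test the conjecture of Ref. [4] for overlapping bands. It sets $l_s^{-1}=\sin\pi\nu$, where $\nu$ is the fraction of the states originating from a given band that lie beyond $E$. In the Lloyd model, we take these states to be described by the Lorentzian broadening of that band.

Let $A_n=(-1)^n\Delta-E$, which opens the gap $|E|<\Delta$. The two-step transfer matrix gives

$$\gamma=\operatorname{Re}\operatorname{arsinh}\Big[\tfrac12\sqrt{\Delta^2-(E-i\Gamma)^2}\Big].$$

For $\Delta\ll\Gamma\ll1$, Eq. (7) gives $\eta\to1$, so SPS is restored throughout the gap. For $\Gamma\ll\Delta\ll1$ and fixed $E/\Delta\in(-1,0)$, it gives

$$\kappa\simeq\frac{\Gamma\Delta}{\Delta^2-E^2}.$$

In the latter regime, the fraction of lower-band states above $E$ is

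$$\nu=\frac2{\pi^2}\int_0^{\pi/2}\arctan\frac{\Gamma}{E+\sqrt{\Delta^2+4\sin^2k}}\,dk\simeq\frac\Gamma{\pi^2}\ln\frac1\Delta .$$

The conjectured ratio $l_{loc}/l_s$ is thus of order $(\Gamma/\Delta)\ln(1/\Delta)$.

Choose $\Gamma=\Delta/\sqrt{\ln(1/\Delta)}$ and let $\Delta\to0$. The conjectured ratio diverges, while $\kappa\to0$ and hence $\tau\to0$. With this assignment of states to bands, the conjecture fails already for period two.

## V. The distribution function and the transition region

### A. Decomposition at the nodes

We return to $W=1$ with arbitrary $u_n$. An analytic power of $\psi$ can be averaged by setting $\xi_n=i$, but it differs from $|\psi|^q$ by a phase at each node. We remove these phases by restarting the solution at its nodes. The renewal property of nodes has been used before to study individual energy levels [16]. Here we combine it with Cauchy averaging in both half-planes.

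Interpolate $\psi_n$ linearly to a function $\psi(x)$. Almost surely, its positive nodes $x_1<x_2<\dots$ are not integers. Let $\mathcal N(x)$ be the number of nodes in $(0,x)$. By Sturm's theorem, $\mathcal N(N+1)$ is the number of levels of the sample below $E$. The joint distribution of $|\psi(x)|$ and $\mathcal N(x)$ is determined by

$$M(x)=\big\langle|\psi(x)|^qZ^{\mathcal N(x)}\big\rangle,\qquad q\in i\mathbb R\setminus\{0\},\quad|Z|\le1 .$$

Let $\phi(x,x')$ be the interpolated solution that vanishes at $x'$ with unit slope. It equals $x-x'$ up to the next site. For $x'=k+s$ and $x=n+t$, with $n>k$ and $0\le s,t<1$, it is

$$\phi=(1-s)\,z_{k+1}\cdots z_{n-1}\,(1-t+tz_n).$$

Here $z_{k+1}=U_{k+1}+s/(1-s)$, and $z_j=U_j-1/z_{j-1}$ at later sites.

When the $U_j$ lie in the upper half-plane, each factor has its argument in $[0,\pi]$. We define $\ln\phi$ as the sum of the corresponding logarithms. For real $U_j$, its imaginary part is $\pi$ times the number of nodes in $(x',x)$.

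Since $q$ is imaginary, $e^{q\ln\phi}$ is bounded and holomorphic, and $e^{q(\ln\phi)^*}$ is bounded and antiholomorphic. Let $\Phi$ be the nonrandom solution obtained from $\phi$ by putting $U_n=u_n$. The averages of the two functions are then

$$K_+(x,x')=e^{q\ln\Phi(x,x')},\qquad K_-(x,x')=e^{q[\ln\Phi(x,x')]^*}. \tag{24}$$

For $x>x_j$ we have $\psi(x)=\psi'(x_j)\phi(x,x_j)$. With $\omega=e^{i\pi q}$ and $x_0=0$, this gives

$$|\psi'(x_j)|^q\,e^{q\ln\phi(x,x_j)}=|\psi(x)|^q\,\omega^{\mathcal N(x)-j}.$$

Multiply the algebraic identity

$$Z^{\mathcal N}=\omega^{\mathcal N}+(Z-\omega)\sum_{j=1}^{\mathcal N}Z^{j-1}\omega^{\mathcal N-j}$$

by $|\psi(x)|^q$ and average. The position, index and slope of a node in $(k,k+1)$ are fixed by $U_1,\dots,U_k$. The function $\phi(x,x')$ started in that interval involves only later sites, so it can be averaged separately. The same argument applies with $\omega^{-1}$ and $(\ln\phi)^*$. We obtain two equations,

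$$M(x)=\int_{[0,x)}K_\pm(x,x')\,\mu_\pm(dx'),\qquad \mu_\pm=\delta_0+(Z-e^{\pm i\pi q})R, \tag{25}$$

containing the same unknown measure

$$R=\Big\langle\sum_{j\ge1}Z^{j-1}|\psi'(x_j)|^q\,\delta_{x_j}\Big\rangle .$$

The variation $|R|$ is bounded by the mean density of nodes, $\pi^{-1}\partial_x\operatorname{Im}\ln\Phi(x,0)$.

These two equations determine $R$. Put $\zeta_+=\Phi(n+1,x')/\Phi(n,x')-1$ and $\zeta_-=\zeta_+^*$. Subtract the two equations at $x=n+t$, and then subtract the same difference at $x=n$. This gives

$$2i\sin\pi q\int_0^t(t-s)^qR(n+ds)=\sum_\pm\pm\int_{[0,n)}K_\pm(n,x')\big[(1+\zeta_\pm t)^q-1\big]\mu_\pm(dx').$$

This Abel equation has a unique solution, because convolution with $t^{-q}$ turns its left side into a nonzero multiple of a double integral of $R$. We invert it with

$$\int_0^t(t-s)^qs^{-q}\frac{\zeta\,ds}{1+\zeta s}=\frac{\pi}{\sin\pi q}\big[(1+\zeta t)^q-1\big].$$

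This identity follows from the beta integral term by term for small $\zeta$, and extends to nonreal $\zeta$ by analyticity. Hence $R$ vanishes on $(0,1)$ and, for $n\ge1$ and $0<s<1$, has the density

$$R(n+s)=\frac{s^{-q}}{2\pi i}\sum_\pm\pm\int_{[0,n)}K_\pm(n,x')\,\frac{\zeta_\pm}{1+\zeta_\pm s}\,\mu_\pm(dx'). \tag{26}$$

The right side involves $R$ only on earlier bonds. Iteration therefore terminates and expresses $M$ as a finite sum of explicit integrals, for any background and any length.

At $Z=1$, each iteration carries a factor $1-e^{\pm i\pi q}=O(q)$. The $k$th cumulant of $\tilde\gamma$ thus requires integrals of dimension at most $k$, however long the chain is.

### B. Closed solution at the band edge

The transition region of a homogeneous chain is reached by putting $u=2+\epsilon^2\Omega^2$ and letting $\epsilon\to0$. Here $\Omega=\Omega_1+i\Omega_2$ with $\Omega_1,\Omega_2>0$. In this limit $\gamma\simeq\epsilon\Omega_1$, $\varphi\simeq\epsilon\Omega_2$ and $\kappa=\Omega_2/\Omega_1$.

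The rescaled function $\epsilon\psi(x/\epsilon)$ converges to the solution of

$$\psi''=Y'\psi,\qquad\psi(0)=0,\quad\psi'(0)=1, \tag{27}$$

where $Y$ is a Cauchy process with drift $\operatorname{Re}\Omega^2$ and width $\operatorname{Im}\Omega^2$ per unit length. This is the model of Ref. [9].

To justify the limit, realize $(U_n-2)/\epsilon$ as the increments of $Y$ on a grid of spacing $\epsilon$. With $\chi=\psi'-Y\psi$, Eq. (27) means

$$\psi'=Y\psi+\chi,\qquad\chi'=-Y^2\psi-Y\chi .$$

The rescaled lattice solution obeys the same system, with $Y$ replaced by its step approximation. The coefficients converge boundedly and almost everywhere, so the solutions converge uniformly on bounded intervals. Nodes are simple, so their number also converges wherever $\psi\ne0$.

The same argument gives $\Phi\to\Omega^{-1}\sinh\Omega(x-x')$, together with its slope, uniformly for bounded $x-x'$. The quantity $\pi^{-1}\operatorname{Im}\ln\Phi$ is a mean number of nodes. Sturm's separation theorem, applied on unit intervals, bounds it by $C(1+x-x')$ uniformly in $\epsilon$. Thus $K_\pm$ grow at most exponentially, and $|R|([0,x])$ grows at most linearly.

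For large real $\Lambda$, the Laplace transforms of Eq. (25) in the rescaled variables therefore satisfy

$$\hat M=\hat K_\pm\big[1+(Z-e^{\pm i\pi q})\hat R\big]+o(1),$$

with $\hat R$ bounded as $\epsilon\to0$. In terms of Euler's beta function,

$$\hat K_+=\int_0^\infty e^{-\Lambda x}\Big(\frac{\sinh\Omega x}\Omega\Big)^qdx=\frac1{J(\Omega)},\qquad J(\Omega)=\frac{(2\Omega)^{q+1}}{B\big(\frac\Lambda{2\Omega}-\frac q2,\ q+1\big)},$$

and $\hat K_-=1/J(\Omega^*)$. Eliminating $\hat R$, we obtain for the model (27)

$$\boxed{\ \int_0^\infty e^{-\Lambda L}\big\langle|\psi(L)|^qZ^{\mathcal N(L)}\big\rangle\,dL=\frac{2i\sin\pi q}{(Z-e^{-i\pi q})J(\Omega)-(Z-e^{i\pi q})J(\Omega^*)}.\ } \tag{28}$$

This determines the joint distribution for all values of $L/l_{loc}$ and $\kappa$.

At $Z=1$, the poles of Eq. (28) are given by

$$e^{-i\pi q/2}J(\Omega)+e^{i\pi q/2}J(\Omega^*)=0 .$$

This is the secular equation of Ref. [9], whose complex wave number is $i\Omega^*$. The root that vanishes at $q=0$ is

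$$\Lambda=q\,\Omega_1+q^2\,\Omega_2\arctan(\Omega_1/\Omega_2)+O(q^3).$$

It corresponds to $\tau=\kappa\arctan(1/\kappa)$, in agreement with the independent calculation of Sec. III.

Letting $q\to0$ in Eq. (28) gives the full counting statistics of the levels:

$$\int_0^\infty e^{-\Lambda L}\big\langle Z^{\mathcal N(L)}\big\rangle\,dL=\frac1\Lambda\Big\{1+\frac{Z-1}\pi\operatorname{Im}\Big[\ln\Omega+\frac\Omega\Lambda+\Psi\Big(\frac\Lambda{2\Omega}\Big)\Big]\Big\}^{-1}, \tag{29}$$

where $\Psi$ is the digamma function. At $Z=0$, this is the Laplace transform of the probability that the Dirichlet ground state of a sample of length $L$ lies above the energy $-\operatorname{Re}\Omega^2$.

## VI. Conclusion

The exact solvability of the fluctuations in the Lloyd chain requires neither statistical homogeneity nor the thermodynamic limit. The variance is given by Eq. (15) for any background, and the distribution by Eqs. (25) and (26). In the transition region, the distribution has the closed transform (28).

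The validity of SPS is decided by the parameter $\eta=\pi\rho\,\Gamma\,l_{loc}$, which contains only self-averaging quantities and makes no reference to bands. The inequalities (2) describe exactly which variances are compatible with a given $\eta$. They reproduce the criterion of Deych, Lisyansky and Altshuler at a simple band edge, and remain valid for overlapping bands, quasiperiodic potentials and strong disorder.

These results rely on the Cauchy form of the disorder. The criterion concerns the relation between the first two cumulants and does not exclude the anomalies of higher cumulants found in Ref. [6]. For wires, our bounds describe the sum of the LEs. They do not determine the fluctuations of the smallest exponent, which governs the conductance of a wire.
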